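\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The hierarchy of $g$-Hilbertian fields is strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field $K$ is $g$-Hilbertian if no finite family of covers of genus at most $g$ accounts for all $K$-points of the projective line. It is Hilbertian when this holds for all $g$. Work of Corvaja--Zannier and Fried--Jarden shows that no single $g$ suffices, but leaves open whether $g$-Hilbertianity ever implies $(g+1)$-Hilbertianity. We prove that it never does, using explicit Galois extensions of $\Q$. We also show that in characteristic zero every curve of positive genus is, over a suitable field, a witness of least possible genus to the failure of Hilbert's irreducibility theorem.
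\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero. By a \defi{curve} over $K$ we mean a smooth, projective, geometrically integral curve. A \defi{cover} is a morphism $\psi\colon X\to\PP^1_K$ of degree at least $2$ from a curve, and its genus is the genus of $X$. The field $K$ is \defi{Hilbertian} if for any finitely many covers $\psi_i\colon X_i\to\PP^1_K$ the set
\begin{equation}\label{complement}
\PP^1(K)\setminus\bigcup_i\psi_i(X_i(K))
\end{equation}
is infinite. Hilbert's irreducibility theorem says that number fields have this property; see \cite{FeJa} for a recent survey.

For the most familiar non-Hilbertian fields the property already fails in genus zero. Over $\mathbb{R}$ or $\Q_p$, for instance, one can use the maps $x\mapsto cx^2$, with $c$ running through the finitely many square classes. This suggests grading Hilbertianity by the genus.

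\begin{definition}
The field $K$ is \defi{$g$-Hilbertian} if the set \eqref{complement} is infinite for any finitely many covers of genus at most $g$.
\end{definition}

Thus there is a chain of implications
\[
\text{Hilbertian}\ \Longrightarrow\ \cdots\ \Longrightarrow\ \text{$2$-Hilbertian}\ \Longrightarrow\ \text{$1$-Hilbertian}\ \Longrightarrow\ \text{$0$-Hilbertian}.
\]
Corvaja and Zannier \cite{CZ98} found a $0$-Hilbertian subfield of $\overline{\Q}$ that is not Hilbertian. Fried and Jarden \cite{FJ98} introduced the general notion and constructed, for every $g$, a $g$-Hilbertian field that is not Hilbertian. See also \cite[Section~13.6]{FJ08}, and \cite{CZ17} for further discussion of the curves that can witness the failure of Hilbertianity. These results imply that infinitely many steps of the chain are strict. They do not determine which ones, because they do not locate the first genus at which the fields in question fail. This leaves the following question.

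\begin{question}\label{question}
Given $g\geqslant0$, is there a field that is $g$-Hilbertian but not $(g+1)$-Hilbertian?
\end{question}

We show that the answer is yes for every $g$.

\begin{theorem}\label{strict}
Put $f_0=x^4+2x^2+4$, and $f_g=x^{2g+4}-x-1$ for $g\geqslant1$. Let $K$ be the smallest subfield of $\overline{\Q}$ such that $f_g(a)$ is a square in $K$ for all $a\in K$. Then $K$ is $g$-Hilbertian but not $(g+1)$-Hilbertian.
\end{theorem}

Here the failure is caused by the curve $y^2=f_g(x)$, of genus $g+1$. Any curve of positive genus can be made to play this role.

\begin{theorem}\label{general}
Let $Y$ be a curve of genus $g\geqslant1$ over a field $k$ of characteristic zero. There are a field extension $K/k$ and a cover $\varphi\colon Y_K\to\PP^1_K$ such that:
\begin{enumerate}
\item $\varphi(Y(K))=\PP^1(K)$;
\item $K$ is $(g-1)$-Hilbertian.
\end{enumerate}
If $k$ is a number field and $g\geqslant2$, then $K$ can be chosen algebraic over $k$.
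\end{theorem}

Our fields are obtained by adjoining the fibers of one cover $\varphi$ over and over again. Such a tower is unramified at every place whose residue field stays too small to contain a branch point of $\varphi$. The idea of controlling a tower of this kind through its ramification goes back to \cite{CZ98}. Bounding the genus through fixed points of permutations is the method of \cite{GT,LS}, on which \cite{FJ98} relies. What makes our estimate exact is that we let the Galois group permute the $r$ branch points of $\varphi$ through the full alternating group. Any cover that splits in the tower must then have at least $r$ branch points of its own, and the Riemann--Hurwitz formula gives precisely the genus of $\varphi$ as a lower bound.

We carry this out in two settings. Section~\ref{S:tower} uses rational function fields and proves the first assertion of Theorem~\ref{general}. Section~\ref{S:arithmetic} works inside $\overline{\Q}$, where the Chebotarev density theorem supplies the required places. It proves Theorem~\ref{strict} and the last assertion of Theorem~\ref{general}.

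\section{A construction from rational function fields}\label{S:tower}

All fields below have characteristic zero, and $\Gal_K$ is the absolute Galois group of $K$. Branch points are counted over an algebraic closure. By the Riemann--Hurwitz formula every cover has a branch point.

The \defi{monodromy group} of a cover $\psi\colon X\to\PP^1_K$ is the Galois group of the Galois closure of $K(X)/K(t)$, viewed as a permutation group of degree $\deg\psi$. We call $\psi$ \defi{primitive} if this group is primitive, that is, if there is no field strictly between $K(t)$ and $K(X)$. Every cover factors as $X\to X'\to\PP^1_K$, where the second map is a primitive cover. The genus of $X'$ is at most that of $X$, and the image of $X'(K)$ contains that of $X(K)$. So $g$-Hilbertianity can be tested on primitive covers. If a primitive cover over $K$ descends to a subfield, then it is primitive over that subfield as well.

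Let $\calS_n$ be the class of finite groups all of whose composition factors are subquotients of the symmetric group $S_n$. This class is closed under subgroups, quotients and extensions. The class $\calS_2$ consists of the $2$-groups. For $l\geqslant5$, comparing orders shows that $A_l\in\calS_n$ if and only if $l\leqslant n$. An \defi{$\calS_n$-extension} is a Galois extension whose finite Galois subextensions all have their groups in $\calS_n$.

In the next two definitions and the lemmas accompanying them, $\varphi\colon Y\to\PP^1_k$ is a cover of degree $n$, its set of branch points is $B$, and $r=|B|$.

\begin{definition}
An extension $E$ of $k$ is \defi{$\varphi$-closed} if every point of $Y(\overline{E})$ that maps into $\PP^1(E)$ is $E$-rational. For any extension $E$ of $k$ we write $E^\varphi$ for the smallest $\varphi$-closed subfield of $\overline{E}$ containing $E$.
\end{definition}

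A $\varphi$-closed field $E$ satisfies $\varphi(Y(E))=\PP^1(E)$.

\begin{lemma}\label{closure}
Let $E$ be an extension of $k$.
\begin{enumerate}
\item $E^\varphi/E$ is an $\calS_n$-extension.
\item $E^\varphi$ embeds over $E$ into every $\varphi$-closed extension of $E$.
\item If $E$ is $\varphi$-closed and no point of $B$ is $E$-rational, then $E((u))$ is $\varphi$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $E_0=E$, and let $E_{j+1}$ be generated over $E_j$ by the fields of definition of all points of $Y(\overline E)$ above $\PP^1(E_j)$. Then $E^\varphi=\bigcup_jE_j$. Each $E_j$ is stable under $\Gal_E$, and $\Gal(E_{j+1}/E_j)$ embeds into a product of copies of $S_n$. The closure properties of $\calS_n$ give the claim.

(2) The relative algebraic closure of $E$ in a $\varphi$-closed extension is itself $\varphi$-closed.

(3) A point $a\in\PP^1(E((u)))$ extends to a point of $\PP^1(E[[u]])$. Its reduction is $E$-rational, so it is not in $B$. The pullback of $\varphi$ along $a$ is therefore finite \'etale over $E[[u]]$. Its closed fiber consists of $n$ rational points, and these lift by Hensel's lemma.
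\end{proof}

The following condition keeps the branch points irrational in all the fields we need.

\begin{definition}
The cover $\varphi$ is \defi{tangled} over an extension $E$ of $k$ if $r>\max(n,4)$ and the image of $\Gal_E$ in $\Sym(B)\cong S_r$ contains $A_r$.
\end{definition}

If $\varphi$ is tangled over $E$, then no point of $B$ is $E$-rational. Moreover $\varphi$ is then tangled over $E(t)$ and over every field between $k$ and $E$.

\begin{lemma}\label{persistence}
Suppose $\varphi$ is tangled over $E$. Let $E'/E$ be an extension of degree less than $r$, or an $\calS_n$-extension. Then $\varphi$ is tangled over $E'$.
\end{lemma}

\begin{proof}
Let $H$ be the intersection of $A_r$ with the image of $\Gal_{E'}$. In the first case $H$ has index less than $r$ in $A_r$. The simple group $A_r$ does not embed into $S_{r-1}$, so $H=A_r$. In the second case $H$ is normal in $A_r$ and $A_r/H\in\calS_n$. Since $r>n$, again $H=A_r$.
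\end{proof}

Tangled covers with the largest possible number of branch points are easy to find.

\begin{lemma}\label{existence}
Let $Y$ be a curve of genus $g\geqslant1$ with a rational point over a Hilbertian field $k$, and let $n\geqslant2g+3$. There is a cover $\varphi\colon Y\to\PP^1_k$ of degree $n$ that has $r=2n+2g-2$ branch points and is tangled over $k$.
\end{lemma}

\begin{proof}
Take a line bundle $L$ of degree $n$ on $Y$, and let $D$ be the locus of nonreduced divisors in the projective space $|L|$. As $n-4\geqslant2g-1$, every effective divisor of degree at most $4$ imposes independent conditions on $|L|$. This has three consequences. First, $D$ is the image of a projective bundle over $Y$, so it is geometrically irreducible. Second, the members of $|L|$ containing a divisor of the form $3P$ or $2P+2Q$ form a subset of codimension at least $2$. Third, a general pencil in $|L|$ has no base points.

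A general line $\Lambda\subset|L|$ therefore defines a morphism $Y\to\Lambda$ of degree $n$ with branch locus $\Lambda\cap D$. Above each branch point there is just one ramification point, and it has index $2$. By the Riemann--Hurwitz formula $\Lambda\cap D$ has $r$ points, so $D$ is a hypersurface of degree $r$.

By Bertini's theorem a general plane section of $D$ is an integral curve. The uniform position lemma \cite[Chapter~III, \S1]{ACGH} says that the monodromy group of the line sections of such a curve is the full symmetric group. Hence, as $\Lambda$ varies over all lines in $|L|$, the geometric monodromy group of $\Lambda\cap D$ is $S_r$. The Grassmannian of lines is a rational variety and $k$ is Hilbertian. So there is a line $\Lambda$ over $k$, general in the above sense, such that $\Gal_k$ acts on $\Lambda\cap D$ as $S_r$.
\end{proof}

To pass from the number of branch points to the genus we use the following theorem.

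\begin{theorem}[{Liebeck--Saxl, \cite[Theorem~2]{LS}}]\label{LiebeckSaxl}
Let $G$ be a primitive permutation group of degree $m$. Then at least one of the following holds.
\begin{enumerate}
\item Every nonidentity element of $G$ moves at least $m/3$ points.
\item We have $(A_l)^s\leqslant G\leqslant S_l\wr S_s$ with $l\geqslant5$, and $G$ has the product action on $s$-tuples of $j$-element subsets of $\{1,\dots,l\}$, for some $1\leqslant j<l$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{genus}
Let $g\geqslant1$, and suppose $n=2$ or $n\geqslant6$. A primitive cover with monodromy group in $\calS_n$ and at least $2n+2g-2$ branch points has genus at least $g$.
\end{lemma}

\begin{proof}
Let $m$, $h$ and $G$ be the degree, genus and monodromy group of the cover. For $\sigma\in G$ let $\ind\sigma$ be $m$ minus the number of cycles of $\sigma$. This is at least half the number of points moved by $\sigma$. The Riemann--Hurwitz formula reads
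\[
2h-2=-2m+\sum_b\ind\sigma_b,
\]
where $b$ runs over the branch points and $\sigma_b\in G\setminus\{1\}$ generates an inertia group over $b$. If $m\leqslant n$, then the bound $\ind\sigma_b\geqslant1$ already gives $h\geqslant g$. This settles the case $n=2$, because a primitive $2$-group has degree $2$.

Now let $m>n\geqslant6$. We claim that every $\sigma\in G\setminus\{1\}$ moves at least $2m/n$ points. This is clear in case (1) of Theorem~\ref{LiebeckSaxl}. In case (2) we have $l\leqslant n$, since $G\in\calS_n$. If $\sigma$ permutes the $s$ coordinates nontrivially, then in a tuple fixed by $\sigma$ one coordinate is determined by another. So $\sigma$ fixes at most $m/\binom lj\leqslant m/5$ points. Otherwise $\sigma$ acts on some coordinate through a permutation of $\{1,\dots,l\}$ taking some $\alpha$ to some $\beta\neq\alpha$. That permutation moves every subset containing exactly one of $\alpha$ and $\beta$. The proportion of such subsets is
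\[
\frac{2j(l-j)}{l(l-1)}\geqslant\frac2l\geqslant\frac2n,
\]
which proves the claim. Thus $\ind\sigma_b\geqslant m/n$ for all $b$, and
\[
2h-2\geqslant-2m+(2n+2g-2)\frac mn=(2g-2)\frac mn\geqslant2g-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{general}]
After replacing $k$ by a rational function field over a finite extension, we may assume that $k$ is Hilbertian and $Y(k)\neq\emptyset$. Fix $n\geqslant\max(6,2g+3)$, and let $\varphi$ be a cover given by Lemma~\ref{existence}, with $r=2n+2g-2$ branch points. Define
\[
K_0=k^\varphi,\qquad K_{i+1}=K_i(t_i)^\varphi,\qquad K=\bigcup_iK_i,
\]
where $t_i$ is transcendental over $K_i$. The field $K$ is $\varphi$-closed, which gives (1).

By Lemmas~\ref{closure}(1) and~\ref{persistence}, $\varphi$ is tangled over every $K_i$. By Lemma~\ref{closure}(2) and (3), $K_{i+1}$ embeds over $K_i(t_i)$ into $K_i((t_i))$. Hence each $K_i$ is algebraically closed in $K_{i+1}$, and so also in $K$.

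We claim that \emph{if $\psi\colon X\to\PP^1$ is a primitive cover over $K_i$ of genus less than $g$, then $t_i\notin\psi(X(K))$.} Suppose otherwise. The fiber of $\psi$ over $t_i$ is its generic fiber $\Spec K_i(X)$. A $K$-point of this fiber is algebraic over $K_i(t_i)$, hence is defined over $K_{i+1}$. Since $K_{i+1}/K_i(t_i)$ is Galois, $K_{i+1}$ contains the Galois closure $N$ of $K_i(X)/K_i(t_i)$. In particular the monodromy group of $\psi$ lies in $\calS_n$. By Lemma~\ref{genus}, $\psi$ has fewer than $r$ branch points.

Let $b$ be one of them. Its conjugates are branch points too, so $[K_i(b):K_i]<r$. Applying Lemma~\ref{persistence} twice, we see that $\varphi$ is tangled over $E=K_i(b)^\varphi$. Therefore $E((u))$ is $\varphi$-closed by Lemma~\ref{closure}(3). Embed $K_i(t_i)$ into $E((u))$ by $t_i\mapsto b+u$, or by $t_i\mapsto1/u$ if $b=\infty$. By Lemma~\ref{closure}(2) this embedding extends to $K_{i+1}$, and so to $N$. The $u$-adic valuation then gives a place of $N$ above $b$ with ramification index $1$. As $N/K_i(t_i)$ is Galois, it is unramified at $b$. This contradicts the choice of $b$ and proves the claim.

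Finally, consider finitely many primitive covers over $K$ of genus less than $g$. They descend to $K_i$ for all large $i$. By the claim, the set \eqref{complement} contains $t_i$ for all large $i$. This gives (2).
\end{proof}

\section{A construction inside the algebraic numbers}\label{S:arithmetic}

Over a number field $k$ we will show that, for suitable $\varphi$, the field $k^\varphi$ itself has the desired properties. The elements $t_i$ of the previous section are replaced by specializations with prescribed local behavior. For a cover $\psi$ over a number field $F$ and $a\in F$, write $F(\psi,a)$ for the Galois extension of $F$ generated by the points of $\psi^{-1}(a)$.

\begin{lemma}\label{criterion}
Let $F$ be a number field, $K/F$ a Galois extension, and $\psi_i\colon X_i\to\PP^1_F$ finitely many covers. Suppose that for each $i$ one of the following holds.
\begin{enumerate}
\item[(a)] The monodromy group of $\psi_i$ is not a quotient of $\Gal(K/F)$.
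\item[(b)] There are a finite place $v_i$ of $F$ and a nonempty open set $U_i\subset F_{v_i}$ such that $F(\psi_i,a)\not\subset K$ for all $a\in F\cap U_i$.
\end{enumerate}
Suppose also that the places $v_i$ are pairwise distinct. Then the set \eqref{complement} is infinite.
\end{lemma}

\begin{proof}
By weak approximation there is $a_0\in F$ lying in all the sets $U_i$. For a sufficiently divisible integer $M>0$ the whole progression $a_0+M\Z$ lies in all of them. We use Hilbert's irreducibility theorem in the form stating that every Hilbert subset of a number field contains infinitely many rational integers \cite[Chapters~12, 13]{FJ08}. Applied in the coordinate $(t-a_0)/M$, it gives infinitely many $a\in a_0+M\Z$ such that, for every $i$, the fiber $\psi_i^{-1}(a)$ is integral and $\Gal(F(\psi_i,a)/F)$ is the monodromy group of $\psi_i$.

If such a fiber has a $K$-point, then $F(\psi_i,a)\subset K$, because $K/F$ is Galois. This is ruled out by either (a) or (b).
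\end{proof}

A branch point provides open sets of the kind needed in (b). This is well known, but we include the argument.

\begin{lemma}\label{ramified}
Let $b$ be a branch point of a cover $\psi\colon X\to\PP^1$ over a number field $F$. Consider finite places $w$ of $F(b)$ such that $F(b)_w=F_v$, where $v=w|_F$. For all but finitely many such $w$ there is a nonempty open set $U\subset F_v$ such that $v$ ramifies in $F(\psi,a)$ for all $a\in F\cap U$.
\end{lemma}

\begin{proof}
Replacing the coordinate $t$ by $1/t$ if necessary, we may assume $b\neq\infty$. Let $x\in X(\overline F)$ be a point above $b$ with ramification index $e\geqslant2$. Choose a local parameter $u$ at $x$ defined over $F(x)$, and write $t-b=u^ez$, with $z$ a unit at $x$.

Discard the finitely many $w$ for which $v$ ramifies in $F(x)$. For any other $w$, fix an embedding $\overline F\to\overline{F_v}$ inducing $w$, and normalize the valuation by $v(F_v^\times)=\Z$. Then $b\in F_v$, and $F(x)$ lies in the maximal unramified extension $F_v^{\mathrm{nr}}$. In particular $c=v(z(x))$ is an integer.

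Let $W\subset X(\overline{F_v})$ be a neighborhood of $x$ on which $u$ and $z$ are regular and $v(z)=c$. By continuity of roots, $\psi(W)$ contains an open disc around $b$. Let $U$ be the set of those $a\in F_v\setminus\{b\}$ in this disc that satisfy $v(a-b)\not\equiv c\pmod e$. It is open and nonempty. If $a\in U$ and $x_a\in W$ lies above $a$, then
\[
v(u(x_a))=\frac{v(a-b)-c}{e}\notin\Z.
\]
So $x_a$ is not defined over $F_v^{\mathrm{nr}}$.
\end{proof}

\begin{proposition}\label{arithmetic}
Let $k$ be a number field. Let $\varphi\colon Y\to\PP^1_k$ be a cover of genus $g\geqslant1$ and degree $n$, where $n=2$ or $n\geqslant6$, that has $r=2n+2g-2$ branch points and is tangled over $k$. Suppose there is $\gamma\in A_r$ such that the size of each orbit of $\gamma$ has a prime factor greater than $n$. Then $K=k^\varphi$ is $(g-1)$-Hilbertian.
\end{proposition}

\begin{proof}
Let $B$ be the branch locus of $\varphi$. For all but finitely many finite places $\nu$ of $k$, the closure $\mathcal B$ of $B$ in $\PP^1_{\calO_\nu}$ is finite \'etale over $\calO_\nu$, and $\varphi$ extends to a finite morphism to $\PP^1_{\calO_\nu}$ that is \'etale away from $\mathcal B$. Call such a place \defi{remote} if its Frobenius acts on $B$ with the cycle type of $\gamma$.

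We first show that a remote place $\nu$ is unramified in $K$. Let $\Omega$ be the union of those finite unramified extensions of $k_\nu$ whose degree has no prime factor greater than $n$. A point $a\in\PP^1(\Omega)$ extends to a point over the ring of integers $\calO'$ of one of these extensions. Every closed point of $\mathcal B$ has degree divisible by a prime greater than $n$ over the residue field of $\nu$. So the reduction of $a$ does not lie on $\mathcal B$, and the pullback of $\varphi$ along $a$ is finite \'etale of degree $n$ over $\calO'$. Its points are defined over unramified extensions of $\calO'$ of degree at most $n$, hence over $\Omega$. Thus $\Omega$ is $\varphi$-closed, and $K$ embeds into $\Omega$ by Lemma~\ref{closure}(2). Since $K/k$ is Galois, it is unramified at $\nu$.

Now let $\psi_1,\dots,\psi_s$ be primitive covers over $K$ of genus less than $g$. They descend to a number field $F$ with $k\subset F\subset K$, and we check the hypotheses of Lemma~\ref{criterion}. Every finite quotient of $\Gal(K/F)$ lies in $\calS_n$. So if $\psi_i$ does not satisfy (a), then by Lemma~\ref{genus} it has fewer than $r$ branch points. Let $b$ be one of them; then $[F(b):F]<r$. By Lemma~\ref{persistence}, $\varphi$ is tangled over $K$, hence over $F$, hence over $F(b)$. In particular some element of $\Gal_{F(b)}$ acts on $B$ as $\gamma$.

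By the Chebotarev density theorem, the places $w$ of $F(b)$ whose Frobenius acts on $B$ with the cycle type of $\gamma$ have positive density. The places of local degree greater than $1$ over $k$ have density zero. So for infinitely many $w$, with restrictions $v$ to $F$ and $\nu$ to $k$, we have $F(b)_w=F_v=k_\nu$ and $\nu$ is remote. For these $w$ the place $v$ is unramified in $K$. Lemma~\ref{ramified} now shows that $\psi_i$ satisfies (b) with infinitely many choices of $v_i$. We may therefore choose the $v_i$ distinct, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $\varphi\colon Y\to\PP^1_\Q$ be the double cover $y^2=f_g(x)$. The polynomial $f_g$ is monic and separable of even degree $r=2g+4$. So $\varphi$ has genus $g+1$, its branch points are the roots of $f_g$, and its fiber over $\infty$ consists of two rational points. It follows that $K=\Q^\varphi$. In particular $K$ is not $(g+1)$-Hilbertian.

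Suppose $g\geqslant1$. The Galois group of $x^r-x-1$ over $\Q$ is $S_r$ by a theorem of Osada \cite{Osada}, so $\varphi$ is tangled over $\Q$. Let $\gamma$ be a product of disjoint cycles of lengths $3$ and $r-3$. Both lengths are odd and at least $3$. Hence $\gamma\in A_r$, and each length has a prime factor greater than $2$. Proposition~\ref{arithmetic}, with $n=2$ and genus $g+1$, shows that $K$ is $g$-Hilbertian.

For $g=0$ we use the prime $3$ in place of the remote places. For $a\in\Z_3$ we have $f_0(a)\equiv1\pmod3$, and for $a\in\Q_3\setminus\Z_3$ we have $f_0(a)/a^4\equiv1\pmod3$. So $\Q_3$ is $\varphi$-closed, and $3$ splits completely in the Galois extension $K/\Q$. This extension is infinite, because $K$ is not Hilbertian.

Let $\psi_1,\dots,\psi_s$ be primitive covers of genus zero over $K$. Descend them to a number field $F\subset K$ of degree at least $s$, and choose distinct places $v_1,\dots,v_s$ of $F$ above $3$. The group $\Gal(K/F)$ is pro-$2$, so $\psi_i$ satisfies condition (a) of Lemma~\ref{criterion} unless it has degree $2$. In the latter case $\psi_i$ is given by $y^2=h(t)$, with $h\in F[t]$ separable of degree $1$ or $2$. Let $U_i$ be the open set of all $a\in F_{v_i}=\Q_3$ for which $h(a)$ is not a square in $\Q_3$. Since $v_i$ splits completely in $K$, condition (b) holds as soon as $U_i$ is nonempty.

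This is clear if $h$ is linear. If $h$ is quadratic, then after a translation $h=c(t^2-d)$ with $cd\neq0$. If $c$ is not a square in $\Q_3$, every $a$ of large absolute value lies in $U_i$. Suppose $c$ is a square. The nonzero values of the norm form $\xi^2-d\eta^2$ make up a subgroup of index at most $2$ in $\Q_3^\times$, while the squares have index $4$. So some value $\xi^2-d\eta^2$ is not a square. Then $\eta\neq0$ and $\xi/\eta\in U_i$. By Lemma~\ref{criterion}, $K$ is $0$-Hilbertian.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{general}]
After a finite extension of $k$ we may assume $Y(k)\neq\emptyset$. Choose a prime $q\geqslant3g+2$ and put $n=q-g+1$. Then $n\geqslant2g+3\geqslant7$, and $q>n$ because $g\geqslant2$. Lemma~\ref{existence} gives a cover $\varphi\colon Y\to\PP^1_k$ of degree $n$, tangled over $k$, with $r=2n+2g-2=2q$ branch points. Let $\gamma\in A_r$ be a product of two disjoint $q$-cycles. By Proposition~\ref{arithmetic}, the field $K=k^\varphi$ has both required properties.
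\end{proof}

\begin{remark}
Theorem~\ref{LiebeckSaxl} depends on the classification of finite simple groups. It is not used when $n=2$, so Theorem~\ref{strict}, and with it the answer to Question~\ref{question}, is independent of the classification.
\end{remark}

\begin{remark}
In genus one we have $r=2n$, and no permutation $\gamma$ as in Proposition~\ref{arithmetic} exists. This is why $f_0$ required a separate argument. We do not know whether the field in Theorem~\ref{general} can be chosen algebraic for every curve of genus one over a number field.
\end{remark}

\end{document}
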